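\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Ergodicity and partial hyperbolicity on higher-dimensional tori}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\length}{\operatorname{length}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem*{notation}{\bf Notation}
\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
Consider a volume-preserving partially hyperbolic diffeomorphism of the
$d$-torus which has one-dimensional center and is homotopic to Anosov. If some
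closed form is non-degenerate on one of its strong bundles, then it is either
accessible or Anosov, and so it is ergodic. This covers every such map which is
isotopic to a linear Anosov map through partially hyperbolic systems.
\end{abstract}

\section{Introduction}

On the 3-torus, a volume-preserving partially hyperbolic diffeomorphism
homotopic to Anosov is always ergodic. We extend this to all dimensions under
one cohomological condition. Call a partially hyperbolic diffeomorphism
\emph{calibrated} if, possibly on a finite cover, there is a smooth closed form
of degree $\dim E^u$ whose restriction to $E^u$ vanishes nowhere, or there is
such a form for $E^s$.

\begin{thm}\label{main}
Let $f:\T^d\to\T^d$ be a volume-preserving partially hyperbolic $C^{1+\alpha}$
diffeomorphism with one-dimensional center, homotopic to a linear Anosov map
$A$. If $f$ is calibrated, it is ergodic. More precisely, either $f$ is
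accessible, or $f$ is Anosov and $E^s\oplus E^u$ is integrable.
\end{thm}

Ergodicity also holds if $f$ is $C^2$ and merely preserves a measure equivalent
to Lebesgue (Proposition \ref{measureclass}). We do not assume absolute partial
hyperbolicity, dynamical coherence, or irreducibility of $A$. We know of no map
in these homotopy classes which has one-dimensional center and is not
calibrated, and each of the usual hypotheses implies the condition.

\begin{thm}\label{criteria}
Let $f:\T^d\to\T^d$ be conservative and partially hyperbolic with
one-dimensional center, and homotopic to Anosov. Then $f$ is calibrated if any
one of the following holds.
\begin{enumerate}
\item $f$ is joined to a linear Anosov map by a path of partially hyperbolic
diffeomorphisms with one-dimensional center, conservative or not.
\item The foliations $W^s$ and $W^u$ are quasi-isometric.
\item Some complete immersed submanifold whose tangent spaces are those of
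$E^{cs}$, or those of $E^{cu}$, has subexponential volume growth.
\item The ratio of $\int|\det Tf^n|_{E^{cu}}|$ to $\int|\det Tf^n|_{E^u}|$,
for $n\ge0$, is not bounded away from both zero and infinity.
\item $d=3$.
\end{enumerate}
\end{thm}

The problem belongs to the program of Pugh and Shub, which derives ergodicity
from accessibility. For one-dimensional center this implication is a theorem
\cite{HHU,BW}, and what remains is to understand the non-accessible systems.
Hammerlindl and Ures \cite{HU} proved that a non-ergodic system on $\T^3$
homotopic to $A$ would be topologically conjugate to $A$, and conjectured that
none exists. They obtained the same conjugacy on $\T^d$ for absolutely
partially hyperbolic maps satisfying item 2. Gan and Shi \cite{GaS} proved the
conjecture on $\T^3$ by showing that the non-accessible systems are Anosov, and
Hammerlindl and Shi \cite{HS} extended this dichotomy to non-conservative maps.
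Fenley and Potrie have since settled the ergodicity conjecture for general
3-manifolds; see \cite{Feng} for an account.

Less is known for $d\ge4$. Fisher, Potrie, and Sambarino \cite{FPS} classified
the maps in item 1 up to leaf conjugacy. Gogolev and Shi \cite{GoS} proved
rigidity of the center exponents when $E^s\oplus E^u$ is integrable, assuming
that $f$ is already Anosov, absolutely partially hyperbolic, and irreducible.
To our knowledge, Theorem \ref{main} is new for every $d\ge4$, even for the
classes studied in \cite{HU} and \cite{FPS}.

The three-dimensional proof does not carry over. Gan and Shi show that all
periodic points of a non-accessible system have the same center exponent, and
this is false on $\T^4$. To see why, take an area-preserving Anosov map $g$ of
$\T^2$ with unequal periodic exponents and a much stronger linear Anosov map
$B$ of $\T^2$. Then $g\times B$ is partially hyperbolic with center $E^s_g$,
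and it is not accessible. We replace exponent rigidity by an arithmetic
estimate on volumes.

The proof also gives a structure theorem. Let $H:\R^d\to E^u_A$ be the
unstable coordinate of the Franks semiconjugacy (see Section \ref{outline}).

\begin{thm}\label{structure}
A diffeomorphism $f$ as in the first sentence of Theorem \ref{criteria} is
calibrated if and only if, after possibly replacing $f$ by $f^{-1}$, the map
$H$ sends each unstable leaf in $\R^d$ homeomorphically onto $E^u_A$. In that
case, the fibers of $H$ form an invariant foliation tangent to $E^{cs}$ which
has global product structure with $W^u$.
\end{thm}

One would like to drop the extra condition altogether.

\begin{conjecture}\label{wanted}
Theorem \ref{main} holds without assuming that $f$ is calibrated.
\end{conjecture}

We do not prove this. By Theorem \ref{criteria}, a counterexample would have
$d\ge4$, the two integrals in item 4 would be comparable for all $n$, and all
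complete center-stable and center-unstable submanifolds would grow
exponentially. In these respects it would resemble the time-one map of an
Anosov flow, and we are unable to exclude such behaviour on a torus.

\section{Definitions}

A diffeomorphism $f$ is \emph{partially hyperbolic} if there are a continuous
invariant splitting $TM=E^s\oplus E^c\oplus E^u$ into non-zero bundles and
constants $C>0$ and $\sigma<1$ such that
\[
\|Tf^nv^s\|\le C\sigma^n\min\{1,\|Tf^nv^c\|\},\qquad
\max\{1,\|Tf^nv^c\|\}\le C\sigma^n\|Tf^nv^u\|
\]
for $n\ge0$ and unit vectors $v^s,v^c,v^u$ of the three bundles at a common
point. This is the point-wise notion. Put $E^{cs}=E^s\oplus E^c$ and
$E^{cu}=E^c\oplus E^u$. A \emph{center arc} is a $C^1$ arc tangent to $E^c$.

The \emph{accessibility class} of a point consists of the points which can be
reached from it by finitely many moves along the strong foliations $W^s$ and
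$W^u$. The map is \emph{accessible} if there is only one class. It is
\emph{conservative} if it preserves a probability measure equivalent to
Lebesgue, and \emph{volume-preserving} if that measure has a continuous
positive density.

A foliation of $\T^d$ is \emph{quasi-isometric} if distance along its lifted
leaves is bounded by an affine function of distance in $\R^d$. Two foliations
have \emph{global product structure} if each lifted leaf of one meets each
lifted leaf of the other exactly once. A complete manifold has
\emph{subexponential growth} if $\liminf_{r\to\infty} r^{-1}\log\vol B(x,r)=0$.

\begin{notation}
We use the Euclidean metric and write $s=\dim E^s$ and $u=\dim E^u$. The same
letter denotes an object on the torus and its lift to $\R^d$. The constants
$C,c>0$ may change from line to line. The Jacobians of $f^n$ along $E^u$ and
$E^c$ are $J^u_n$ and $J^c_n$. The closed ball of radius $r$ in the leaf
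$W^u(x)$ is $W^u_r(x)$.
\end{notation}

Let $\psi_x:W^u(x)\to[0,1]$ be a 1-Lipschitz function equal to one on
$W^u_1(x)$ and supported in $W^u_2(x)$. The function
$\psi_{x,n}=\psi_x\circ f^{-n}$ on $W^u(f^nx)$ is $C\sigma^n$-Lipschitz. So, by
Stokes' theorem on this leaf, every $(u-1)$-form $\eta$ satisfies
\begin{equation}\label{stokes}
\Big|\int\psi_{x,n}\,d\eta\Big|\le C\sigma^n\int_{f^nW^u_2(x)}|\eta| .
\end{equation}

\section{Outline and external results}\label{outline}

There are four steps. First, we use closed currents to move the calibrating
form into the leading cohomology class of $A$. Second, we bound the flux of
this form through an unstable leaf, and deduce that $H$ is a homeomorphism on
the leaf. Third, if $f$ is not accessible, we find a contracting linear
coordinate $\Phi$ of the semiconjugacy which is constant along both strong
foliations. Last, we show that $\Phi$ cannot be nearly constant on a set of
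large volume. This forces center arcs to shrink exponentially.

Several ideas are borrowed. The currents are the cycles of Sullivan \cite{Su}.
Closed forms non-degenerate on $E^u$ were used to study volume growth by Hua,
Saghin, and Xia \cite{HSX}. Lemma \ref{open} is modelled on Reshetnyak's
theorem on quasiregular maps. Deducing a center-stable foliation from
injectivity of $H$ is an idea of \cite{Po,FPS}. The third step follows the use
of holonomy invariant measures in \cite{HU}. The last step combines the simplex
lemma with decay of measures near hyperplanes, as in metric Diophantine
approximation \cite{PV}.

We quote the following results.

\begin{thm}[Hertz-Hertz-Ures \cite{HHU}]\label{lam}
If $f$ has one-dimensional center and is not accessible, its non-open
accessibility classes are the leaves of a non-empty compact invariant
lamination $\Gamma$. The leaves are complete $C^1$ hypersurfaces tangent to
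$E^s\oplus E^u$.
\end{thm}

\begin{thm}[\cite{HHU,BW}, with \cite{Br} for $C^{1+\alpha}$]\label{accerg}
An accessible partially hyperbolic diffeomorphism with one-dimensional center
is ergodic if it is $C^2$ and conservative, or $C^{1+\alpha}$ and
volume-preserving.
\end{thm}

\begin{prop}[Franks \cite{Fr}]
If $f$ is homotopic to a hyperbolic automorphism $A$, there is a continuous
$h:\R^d\to\R^d$ such that $hf=Ah$ and $h-\mathrm{id}$ is $\Z^d$-periodic.
\end{prop}

Let $\pi:\R^d\to E^u_A$ be the projection along $E^s_A$, and put $H=\pi h$.
Then $Hf=AH$ and $H-\pi$ is bounded. Hence $H$ is constant on stable leaves.
Similarly, $h$ maps each unstable leaf into a translate of $E^u_A$. Increase
$\sigma$ so that $\|A^{-n}|_{E^u_A}\|\le C\sigma^n$.

\begin{prop}[Haefliger; see \cite{HH}]\label{haefliger}
A codimension one $C^0$ foliation without holonomy has no null-homotopic closed
transversal.
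\end{prop}

\begin{prop}[Plante \cite{Pl}]\label{plante}
A compact lamination with a leaf of subexponential growth has a non-zero
holonomy invariant transverse measure.
\end{prop}

\begin{prop}[Hirsch-Pugh-Shub \cite{HPS}]\label{plaques}
There is a continuous family of $C^1$ discs $\mathcal D(x)$, tangent to
$E^{cs}$ at their centers $x$, such that $f$ maps a uniform neighborhood of $x$
in $\mathcal D(x)$ into $\mathcal D(fx)$.
\end{prop}

\begin{prop}[see \cite{Pe} and {\cite[Chapter 11]{BDV}}]\label{gibbs}
Let $f$ be partially hyperbolic and $C^{1+\alpha}$. The three bundles are
H\"older. The unstable Jacobian of $f^{-n}$ has distortion bounded
independently of $n\ge0$ on unstable balls of a given radius. If $\mu$ is an
absolutely continuous invariant probability measure, its conditional measures
on unstable plaques have uniformly bounded densities, and its support is a
union of unstable leaves.
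\end{prop}

\begin{thm}[Burns-Dolgopyat-Pesin \cite{BDP}]\label{bdp}
If a conservative partially hyperbolic $C^2$ diffeomorphism has negative center
exponents almost everywhere, its ergodic components are open modulo zero.
\end{thm}

From now on, $f$ is a conservative partially hyperbolic diffeomorphism of
$M=\T^d$ with one-dimensional center, homotopic to $A$. It lifts to every cover
$\R^d/k\Z^d$, and every finite cover is dominated by one of these. Passing to
such a cover and to an iterate, we assume that
\begin{itemize}
\item the three bundles are oriented, and $Tf$ preserves the orientations;
\item $A$ preserves the orientations of $E^s_A$ and $E^u_A$; and
\item if $f$ is calibrated, the form is defined on $M$.
\end{itemize}
A non-accessible map stays non-accessible under these changes, and each of our
conclusions passes back to the original map.

\section{Closed currents}

Until Section \ref{volume}, the invariant measure is used only through the
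density of recurrent points. Its main consequence is the following.

\begin{lemma}\label{repeller}
Let $Z\subset M$ be non-empty, closed, and invariant. If the backward orbit of
every point near $Z$ tends to $Z$, then $Z=M$. The same holds for forward
orbits.
\end{lemma}

\begin{proof}
Every recurrent point near $Z$ lies in $Z$. These points are dense, so $Z$ is
open as well as closed.
\end{proof}

Let $\omega_0$ be the continuous $u$-form with kernel $E^{cs}$ which restricts
to the oriented volume form on $E^u$. A \emph{cycle} is a closed current
$T=\mu\,\omega_0$, where $\mu$ is a non-zero finite positive measure. It has a
class $[T]\in H^u(M;\R)$. Its pullbacks $f^{n*}T$ are again cycles.

\begin{lemma}\label{dense}
If $T$ is a cycle, then $\bigcup_{n\in\Z}f^n(\supp T)$ is dense in $M$.
\end{lemma}

\begin{proof}
We find $\delta>0$, independent of $T$, such that $W^u_1(p)$ meets $\supp T$
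whenever $\dist(p,\supp T)<\delta$. Applying this to each $f^{n*}T$, the result
then follows from Lemma \ref{repeller}.

Take affine coordinates $(x,y)\in\R^{s+1}\times\R^u$ at $p$ whose axes are
$E^{cs}_p$ and $E^u_p$. On a ball of uniform size, $E^{cs}_q$ is the graph of a
linear map $L_q$ of norm at most $1/10$, and the unstable plaque of $p$ is a
graph $x=g(y)$ with Lipschitz constant at most $1/10$. For $v\in\R^{s+1}$, let
$X_v(q)=(v,L_qv)$. Test the equation $dT=0$ against
$\psi\,\iota_v(dx_1\wedge\dots\wedge dx_{s+1})$. This gives
$\int X_v\psi\,d\mu'=0$ for all test functions $\psi$, where $\mu'$ is $\mu$
times a positive continuous function.

Suppose $(x_0,y_0)\in\supp T$ and $v$ is small. Let $\phi_1\ge0$ be a bump
function supported in the $\epsilon$-ball and positive at the origin. Let
$\phi_2$ be smooth and non-increasing, equal to one on $(-\infty,\epsilon]$ and
to zero on $[2\epsilon,\infty)$. The functions
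\[
\psi_t(x,y)=\phi_1(x-x_0-tv)\,\phi_2(|y-y_0|-t|v|)
\]
satisfy $\partial_t\psi_t+X_v\psi_t\ge0$. Hence
$\int\psi_1\,d\mu'\ge\int\psi_0\,d\mu'>0$. Letting $\epsilon\to0$, we get a
point $(x_1,y_1)\in\supp T$ with $x_1=x_0+v$ and $|y_1-y_0|\le|v|$.

Choose $v=g(y_0)-x_0$. Then $|g(y_1)-x_1|\le|g(y_0)-x_0|/10$. Repeating this
step gives a sequence in $\supp T$ which converges to a point of the plaque.
\end{proof}

\begin{cor}\label{smooth}
Let $T$ be a cycle. There is a smooth closed form, positive on $E^u$, whose
class is $\sum_{n\in\Z} c_n(A^*)^n[T]$ for some $c_n>0$. Moreover, $[T]\ne0$.
\end{cor}

\begin{proof}
If the $c_n$ decay fast enough, $\sum c_nf^{n*}T$ is a cycle, and it has full
support by Lemma \ref{dense}. Its convolution with a narrow non-negative kernel
is the required form. If $[T]=0$, this form is exact. Then \eqref{stokes} shows
that $v_n=\sup_x\vol f^nW^u_1(x)$ satisfies $v_n\le C\sigma^nv_n$ for all $n$,
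which is absurd.
\end{proof}

Define
\[
a_n=\int_M J^u_n,\qquad b_n=\int_M J^u_nJ^c_n .
\]
By a change of variables, replacing $f$ by $f^{-1}$ exchanges these two
sequences, up to bounded factors. By partial hyperbolicity, the norm of
$\Lambda^jTf^n$ is at most $CJ^u_n$ for $j\le u$, and at most $CJ^u_nJ^c_n$ for
$j>u$. Further, if $\omega$ is a $u$-form positive on $E^u$, then
\begin{equation}\label{align}
f^{n*}\omega=\rho_n\omega_0+O(\sigma^nJ^u_n),\qquad
cJ^u_n\le\rho_n\le CJ^u_n .
\end{equation}
So the forms $f^{n*}\omega/a_n$ are bounded in $L^1$, and each of their weak
limit points is $\mu\,\omega_0$ for a non-zero positive measure $\mu$.

\begin{lemma}\label{growth}
\begin{enumerate}
\item If $\liminf b_n/a_n=0$, there is a closed form positive on $E^u$.
\item If $\omega$ is closed and positive on $E^u$, then
$a_n\le C\|(A^*)^n[\omega]\|$.
\end{enumerate}
\end{lemma}

\begin{proof}
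Let $\omega$ be any smooth form positive on $E^u$. The $L^1$ norm of
$f^{n*}d\omega$ is at most $Cb_n$. In the first case, some limit point of
$f^{n*}\omega/a_n$ is therefore a cycle, and Corollary \ref{smooth} applies. If
the second statement failed, some limit point would be a cycle with zero class.
\end{proof}

Let $\omega_A$ be the pullback by $\pi$ of a constant volume form on $E^u_A$.

\begin{prop}\label{rightclass}
Suppose $f$ is calibrated. After possibly replacing $f$ by $f^{-1}$ and
multiplying $\omega_A$ by a non-zero constant, $u=\dim E^u_A$ and there is a
smooth form $\xi$ on $M$ such that $\omega_A+d\xi$ is positive on $E^u$.
\end{prop}

\begin{proof}
Put $k=\dim E^u_A$ and $\Theta=\det A|_{E^u_A}$. On $H^*(M;\R)$, the number
$\Theta$ is a simple eigenvalue of $A^*$ with eigenvector $[\omega_A]$, and all
other eigenvalues have smaller modulus. The same holds for $A^{-1}$, with the
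same $\Theta$, in degree $d-k$. As $f^{n*}\omega_A$ has class
$\Theta^n[\omega_A]$, we have $\Theta^n\le C\max\{a_n,b_n\}$.

We may assume there is a closed form $\omega$ positive on $E^u$. Suppose
$u\ne k$. By Lemma \ref{growth}, $a_n=o(\Theta^n)$, and so $b_n\ge c\,\Theta^n$.
The first part of that lemma, applied to $f^{-1}$, gives a closed form positive
on $E^s$. The second part then forces $s=d-k$. Thus, replacing $f$ by $f^{-1}$,
we may assume $u=k$.

Now $\omega_A$ has degree $u$, so $\Theta^n\le Ca_n$. Lemma \ref{growth} gives
$a_n\le C\Theta^n$. Hence a limit point of $\Theta^{-n}f^{n*}\omega$ is a
cycle, and its class is a multiple of $[\omega_A]$. Apply Corollary
\ref{smooth}.
\end{proof}

\section{Product structure}

In this section we work on $\R^d$, and $\omega=\omega_A+d\xi$ is as in
Proposition \ref{rightclass}. We orient $E^u_A$ by $\omega_A$.

Let $\varphi:E^u_A\to[0,1]$ be the $(u+1)$st power of a smooth function which
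equals one on the unit ball and is supported in the ball of radius two. Then
$|d\varphi|\le C\varphi^{u/(u+1)}$. For $z\in E^u_A$ and $R\ge1$, define
\[
S(z,R)=\{|\pi-z|\le R\},\qquad
\varphi_{z,R}=\varphi\big((\pi-z)/R\big),\qquad
\Omega_{z,R}=\varphi_{z,R}\,\omega_A .
\]
The form $\Omega_{z,R}$ is closed, and
\begin{equation}\label{identity}
\varphi_{z,R}\,\omega
=\Omega_{z,R}+d(\varphi_{z,R}\,\xi)-d\varphi_{z,R}\wedge\xi .
\end{equation}

\begin{lemma}\label{flux}
For all $x$, $z$, and $R\ge1$, we have $\vol(W^u(x)\cap S(z,R))\le CR^u$.
\end{lemma}

\begin{proof}
By covering balls with smaller balls, it is enough to find a bound for one
value of $R$. Put
\[
V_n=\sup_{x,z}\vol\big(f^nW^u_1(x)\cap S(z,R)\big),\qquad
F_n=\sup_{x,z}\Big|\int\psi_{x,n}\Omega_{z,R}\Big| .
\]
Both are finite. Covering again,
$\vol(f^nW^u_2(x)\cap S(z,2R))\le CV_n$ with $C$ independent of $R$. Multiply
\eqref{identity} by $\psi_{x,n}$, integrate, and use \eqref{stokes}. The result
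is
\[
cV_n\le F_n+C(\sigma^n+R^{-1})V_n .
\]
Fix $R$ so large that $V_n\le CF_n$ for all large $n$.

We claim that
\[
f^*\Omega_{z,R}=\Omega_{A^{-1}z,R}+d\eta_z,
\]
where $|\eta_z|\le C$ and $\eta_z$ is supported in $S(A^{-1}z,R')$, with $C$
and $R'$ independent of $z$. Indeed, $A^*\Omega_{z,R}-\Omega_{A^{-1}z,R}$ is
the pullback of a translate of one compactly supported form on $E^u_A$. That
form has integral zero, so it has a compactly supported primitive. For
$f^*\Omega_{z,R}-A^*\Omega_{z,R}$, apply the homotopy formula to $(1-t)A+tf$,
noting that $f-A$ and $Tf$ are bounded. This primitive may be only continuous,
but Stokes' formula holds for it by smooth approximation of $f$.

Since $\int\psi_{x,n+1}\Omega_{z,R}=\int\psi_{x,n}f^*\Omega_{z,R}$, the claim
and \eqref{stokes} give, for large $n$,
\[
F_{n+1}\le F_n+C\sigma^nV_n\le(1+C\sigma^n)F_n .
\]
So $F_n$ and $V_n$ are bounded. The result follows, as every compact subset of
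$W^u(x)$ lies in $f^nW^u_1(f^{-n}x)$ for large $n$.
\end{proof}

\begin{cor}\label{finite}
The restrictions of $H$ to unstable leaves are proper, and their fibers have
uniformly bounded cardinality.
\end{cor}

\begin{proof}
Unit unstable balls have volume bounded below, and $H-\pi$ is bounded. By Lemma
\ref{flux}, a leaf contains at most $C(r)$ disjoint unit balls whose centers
are mapped by $H$ into a given ball of radius $r$. This gives properness. Any
finite subset of a fiber is carried by a high iterate of $f$ to a subset of a
fiber whose points have disjoint unit balls.
\end{proof}

\begin{lemma}\label{open}
For each $x$ and $\epsilon>0$ there is $\delta>0$ such that
$z'\in H(W^u_\epsilon(x'))$ whenever $|x'-x|<\delta$ and $|z'-H(x)|<\delta$.
\end{lemma}

\begin{proof}
Put $z=H(x)$. Let $D\subset W^u_{\epsilon/2}(x)$ be a closed $C^1$ disc around
$x$ containing no other preimage of $z$. Unstable plaques vary continuously, so
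it suffices to show that the degree $\deg(H,D,z)$ is not zero.

Fix a large $R$ and put $z_n=A^nz$. The maps $A^{-n}\pi f^n$ converge uniformly
to $H$, and the distance from $\pi f^n(\partial D)$ to $z_n$ tends to infinity.
So, for large $n$, the integral of $\Omega_{z_n,R}$ over $f^nD$ is a positive
multiple of $\deg(H,D,z)$.

Let $I$ be the integral of $\varphi_{z_n,R}$ over $f^nD$. For large $n$, this
disc contains $W^u_1(f^nx)$, which lies in $S(z_n,R)$. So $I\ge c$. By
H\"older's inequality and Lemma \ref{flux},
\[
\int_{f^nD}|d\varphi_{z_n,R}|
\le \frac CR\, I^{u/(u+1)}(R^u)^{1/(u+1)}\le CR^{-1/(u+1)}I .
\]
Now \eqref{identity} and Stokes' theorem give
\[
\int_{f^nD}\Omega_{z_n,R}\ge cI-CR^{-1/(u+1)}I .
\]
The constants do not depend on $R$, so the degree is positive.
\end{proof}

\begin{prop}\label{homeo}
$H$ maps each unstable leaf homeomorphically onto $E^u_A$.
\end{prop}

\begin{proof}
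Let $N$ be the largest number of points on one leaf having the same image, and
suppose $N\ge2$. Let $x_1,\dots,x_N$ be such points, and take $\epsilon$ much
smaller than their mutual distances. If $x'$ is close enough to $x_1$, its leaf
passes close to each $x_i$. By Lemma \ref{open}, that leaf contains points
$y_2,\dots,y_N$ with $|y_i-x_i|<\epsilon$ and $H(y_i)=H(x')$.

In particular, the set of possible $x_1$ is open. We may therefore assume that
$x_1$ projects to a backward recurrent point of $M$. Take
$x'=f^{-n}(x_1)+m$ close to $x_1$, with $m\in\Z^d$ and $n$ large. The $N$
points $f^{-n}(x_i)+m$ lie on $W^u(x')$, are within $\epsilon$ of $x_1$, and
have image $H(x')$. Together with $y_2,\dots,y_N$ they give $2N-1>N$ such
points, a contradiction.

Thus $H$ is injective on each leaf. It is also open and proper there, so it is
onto.
\end{proof}

The next result uses only the conclusion of Proposition \ref{homeo}. That
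conclusion implies the one of Lemma \ref{open}, since a homeomorphism has local
degree $\pm1$.

\begin{prop}\label{product}
Each fiber $P$ of $H$ is a $C^1$ submanifold tangent to $E^{cs}$. The map
$x\mapsto(W^u(x)\cap P,\,H(x))$ is a homeomorphism from $\R^d$ to
$P\times E^u_A$.
\end{prop}

\begin{proof}
By Lemma \ref{open}, the point of $W^u(x)$ with image $z$ depends continuously
on $(x,z)$. This gives the homeomorphism. It also shows that, in a foliation
box of $W^u$, the fiber $P$ is a continuous graph over a transversal. So $P$ is
a topological manifold of dimension $s+1$.

For nearby $p,q\in P$, let $q'$ be the point where the unstable plaque of $q$
meets the disc $\mathcal D(p)$ of Proposition \ref{plaques}. We claim that
$|q-q'|=o(|p-q'|)$, uniformly as $|p-q|\to0$. Otherwise, there are $\kappa>0$
and arbitrarily small triples with $q\ne q'$ and $|q-q'|\ge\kappa|p-q'|$.
Replace $f$ by an iterate. By domination, we may then assume that $f$ at least
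doubles both $|q-q'|$ and $|q-q'|/|p-q'|$ for all triples smaller than some
$\epsilon$. Iterate each triple until $|q-q'|$ first exceeds a fixed number
much smaller than $\kappa\epsilon$. The number of iterates tends to infinity,
so $|p-q'|$ then tends to zero. Translating by $\Z^d$ and taking a limit, we
get two distinct points of one unstable leaf with the same image under $H$.
This contradiction proves the claim.

Hence all limits of secants of $P$ lie in $E^{cs}$. By invariance of domain,
$P$ is locally a graph over an open subset of $E^{cs}_p$. This graph is
differentiable with tangent bundle $E^{cs}$, and so it is $C^1$.
\end{proof}

\section{The non-accessible case}

Assume now that $f$ is also not accessible. Let $\Gamma$ be the lamination of
Theorem \ref{lam}.

\begin{lemma}\label{leaves}
The leaves of $\Gamma$ have polynomial growth, and none is compact.
\end{lemma}

\begin{proof}
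Let $P$ be a fiber of $H$. It is contractible by Proposition \ref{product}. The
stable leaves in $P$ are simply connected and form a codimension one foliation
of $P$. By Proposition \ref{haefliger}, this foliation has no closed
transversal. So a stable leaf meets a center arc in $P$ at most once.

Let $L\subset\R^d$ be a lifted leaf of $\Gamma$. It is a union of unstable
leaves, so it corresponds to $(L\cap P)\times E^u_A$. The set $L\cap P$ is a
countable union of stable leaves. It is also path connected, being the
projection of $L$ to $P$. So it is a single stable leaf.

Every point of $\R^d$ is the midpoint of a center arc lying in a fiber of $H$,
and $L$ meets this arc at most once. Therefore each ball of a small uniform
radius meets at most one plaque of $L$. It follows that $L$ has polynomial
growth and is homeomorphic to $\R^{d-1}$.

Suppose $L$ covers a compact leaf. Its stabilizer in $\Z^d$ acts freely and
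cocompactly on $\R^{d-1}$, and so has rank $d-1$. Then some non-zero integral
linear functional $\ell$ is bounded on $L$. As $h$ maps an unstable leaf in $L$
onto a translate of $E^u_A$, the functional vanishes on $E^u_A$. This gives
$\ell\circ A^n\to0$, which is impossible for non-zero integral functionals.
\end{proof}

Call a curve \emph{positive} if it crosses $E^s\oplus E^u$ transversely in the
direction given by the orientation of $E^c$.

\begin{prop}\label{phi}
There are $\lambda\in(0,1)$ and a non-zero linear functional $\chi$ on $\R^d$
with $\chi\circ A=\lambda\chi$, such that $\Phi=\chi\circ h$ is constant on
stable and unstable leaves and non-decreasing along positive curves.
\end{prop}

\begin{proof}
By Lemma \ref{leaves} and Proposition \ref{plante}, $\Gamma$ has non-zero
holonomy invariant measures. They form a convex cone with compact base, and $f$
acts on this cone. The Schauder-Tychonoff theorem gives a measure $\nu$ with
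$f^*\nu=\lambda\nu$ for some $\lambda>0$. It has no atoms, because no leaf is
compact.

Integrating $\nu$ along paths defines a continuous function $\Phi:\R^d\to\R$.
It is non-decreasing along positive curves, and constant on each lifted leaf
and on each component of the complement of the lifted lamination. So it is
constant on stable and unstable leaves. There is a linear functional $\chi$
with $\Phi(x+m)=\Phi(x)+\chi(m)$ for $m\in\Z^d$. Also
$\Phi\circ f-\lambda\Phi$ is constant, and so $\chi\circ A=\lambda\chi$.

A leaf in the support of $\nu$ is not compact, so it meets a closed positive
curve. Hence $\chi\ne0$. As $A$ is hyperbolic, $\lambda\ne1$, and we may add a
constant to get $\Phi\circ f=\lambda\Phi$. The bounded function
$\Phi-\chi\circ h$ is multiplied by $\lambda$ under composition with $f$, and
so it vanishes. Finally, $h$ maps unstable leaves onto translates of $E^u_A$.
Thus $\chi$ vanishes on $E^u_A$, and $\lambda<1$.
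\end{proof}

\section{A volume estimate}\label{volume}

We keep the assumptions of the last section, and now require $f$ to be
$C^{1+\alpha}$. Let $\mu$ be the invariant probability measure.

\begin{lemma}\label{porous}
There is $\theta>0$ such that, for every $x$, every affine hyperplane
$\Pi\subset E^u_A$, and every $\epsilon>0$,
\[
\vol\{y\in W^u_1(x):\dist(H(y),\Pi)\le\epsilon\}\le C\epsilon^\theta .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{open} and compactness of $M$, each set $H(W^u_{1/2}(y))$ contains
a ball of uniform radius. Since $H$ is uniformly continuous, there is
$\rho\in(0,1/2)$ with the following property. For every $y$ and every
hyperplane $\Pi'$, there is $y'\in W^u_{1/2}(y)$ such that $\dist(H,\Pi')>\rho$
on $W^u_{2\rho}(y')$.

Let $E$ be the set in the statement. Let $E_n$ be the preimage under $f^n$ of
the 1-neighborhood of $f^nE$ in its leaf. Fix $n_1$ such that $f^{-n_1}$
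contracts unstable distances by the factor $\rho$. Then $f^nE_{n+n_1}$ lies in
the $\rho$-neighborhood of $f^nE$. In particular, $E\subset E_{n+n_1}\subset E_n$.

Suppose $\|A\|^n\epsilon\le\rho$, so that $H(f^nE)$ is within $\rho$ of
$\Pi'=A^n\Pi$. Take a maximal set of points $y_i\in f^nE$ with leafwise
distances greater than two, and choose $y_i'$ as above. The balls $W^u_3(y_i)$
cover $f^nE_n$. The balls $W^u_\rho(y_i')$ are disjoint, lie in $f^nE_n$, and
miss $f^nE_{n+n_1}$. By bounded distortion,
\[
\vol f^{-n}W^u_\rho(y_i')\ge c\,\vol f^{-n}W^u_3(y_i).
\]
Summing over $i$ gives $\vol E_{n+n_1}\le(1-c)\vol E_n$. We apply this for
$n=0,n_1,2n_1,\dots$ as long as $\|A\|^n\epsilon\le\rho$. Since $\vol E_0\le C$,
the lemma follows.
\end{proof}

Write $\osc(\Phi,B)=\sup_B\Phi-\inf_B\Phi$. We identify a small ball in $\R^d$
with its image in $M$.

\begin{prop}\label{key}
There is $\kappa>0$ such that $\mu(B)\le C\osc(\Phi,B)^\kappa$ for every ball
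$B$ of radius at most $1/4$.
\end{prop}

\begin{proof}
Take any $\delta>\osc(\Phi,B)$, and let $K>1$ be a Lipschitz constant for
$f^{-1}$. For $j\ge0$, the set $B_j=f^{-j}B\subset\R^d$ satisfies
\[
\operatorname{diam}B_j\le K^j,\qquad
\osc(\Phi,B_j)\le\lambda^{-j}\delta,\qquad
\operatorname{diam}H(B_j)\le C\sigma^j .
\]
Fix $D=W^u_1(x)$. Suppose $m,m'\in\Z^d$ are such that both $B_j+m$ and $B_j+m'$
meet $D$. As $\Phi$ is constant on $D$,
\[
|m-m'|\le K^j+2,\qquad |\chi(m-m')|\le\lambda^{-j}\delta .
\]
Up to a constant factor, the same bounds hold for $A^i(m-m')$ with $0\le i<d$.
Let $V$ be the span of all these integer vectors, over all such pairs $m,m'$.
It is rational, and it is $A$-invariant by the Cayley-Hamilton theorem.

Compute in an orthonormal basis with $d-1$ vectors in $\ker\chi$. The
determinant of any $d$ of the spanning vectors is then at most
$C_0(K^{d-1}/\lambda)^j\delta$ in modulus, for a constant $C_0$. Choose $j$ as
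large as possible with this bound less than one. (If there is no such $j\ge0$,
then $\delta\ge1/C_0$ and $\mu(B)\le C\delta^\kappa$ trivially.) The
determinants are integers, so they vanish, and $V\ne\R^d$.

The map induced by $A$ on $\R^d/V$ is hyperbolic and has determinant $\pm1$, so
it has an expanding eigenvalue. Therefore $\pi(V)=V\cap E^u_A$ is a proper
subspace of $E^u_A$. Since $H(y+m)=H(y)+\pi(m)$, the image of
$D\cap(B_j+\Z^d)$ under $H$ lies within $C\sigma^j$ of a translate of $\pi(V)$.
By Lemma \ref{porous},
\[
\vol\big(D\cap(B_j+\Z^d)\big)\le C\sigma^{\theta j}.
\]
This holds for every $D$. By Proposition \ref{gibbs}, the image of $B_j$ in $M$
has $\mu$-measure at most $C\sigma^{\theta j}$, and by invariance so does $B$.
Finally, the maximality of $j$ gives $\sigma^{\theta j}\le C\delta^\kappa$,
where $\kappa=\theta\log(1/\sigma)/\log(K^{d-1}/\lambda)$.
\end{proof}

\begin{cor}\label{arcs}
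There are $\ell_0,c_0>0$ with the following property. Let $\gamma$ be a center
arc of length one and $n\ge0$. If $f^n\gamma$ contains an arc of length
$\ell\le\ell_0$ with midpoint $x$, then
\[
\mu(B(x,c_0\ell))\le C\lambda^{\kappa n}.
\]
\end{cor}

\begin{proof}
Orient the short arc positively, from $p$ to $q$. If $\ell_0$ and $c_0$ are
small and $y\in B(x,c_0\ell)$, the segments from $p$ to $y$ and from $y$ to $q$
are nearly parallel to $E^c_x$, and so are positive curves. Thus
$\Phi(p)\le\Phi(y)\le\Phi(q)$. Also
$\Phi(q)-\Phi(p)\le\lambda^n\osc(\Phi,\gamma)\le C\lambda^n$. Apply
Proposition \ref{key}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $f$ is accessible, use Theorem \ref{accerg}. Otherwise, after possibly
inverting $f$, all of the above applies. As $\mu$ has a continuous positive
density, Corollary \ref{arcs} gives
\[
\length(f^n\gamma)\le C\lambda^{\kappa n/d}
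\]
for every center arc $\gamma$ of length one. The function $\log J^c_1$ is
H\"older, so $J^c_n$ has bounded distortion along $\gamma$. Every point lies on
such an arc, and therefore $J^c_n\le C\lambda^{\kappa n/d}$ everywhere. Thus
$E^{cs}$ is uniformly contracted and $f$ is Anosov. A volume-preserving
$C^{1+\alpha}$ Anosov diffeomorphism is ergodic.

By Proposition \ref{key}, $\Phi$ is not constant on any ball. So no
accessibility class is open, and $\Gamma$ is a foliation of $M$ tangent to
$E^s\oplus E^u$.
\end{proof}

\begin{prop}\label{measureclass}
Let $f:\T^d\to\T^d$ be a conservative, calibrated, partially hyperbolic $C^2$
diffeomorphism with one-dimensional center, homotopic to Anosov. Then $f$ is
ergodic.
\end{prop}

\begin{proof}
Again we may assume $f$ is not accessible. As $\mu$ has full support, Corollary
\ref{arcs} shows that $\length(f^n\gamma)\to0$ uniformly over center arcs of
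length one. Hence $\log J^c_n$ varies by $o(n)$ along such an arc. If $x$ is
its midpoint, $f^n\gamma$ contains an arc with midpoint $f^nx$ and length
$e^{o(n)}J^c_n(x)$.

For almost every $y$ there is $r(y)>0$ such that $\mu(B(y,r))\ge r^{d+1}$ for
all $r\le r(y)$. By recurrence, for almost every $x$, the numbers $r(f^nx)$ are
bounded below along an infinite sequence of times. At these times, Corollary
\ref{arcs} gives $J^c_n(x)\le e^{o(n)}\lambda^{\kappa n/(d+1)}$. So the center
exponent is negative almost everywhere. By Theorem \ref{bdp}, the ergodic
components are open modulo zero.

The support $Z$ of a component is invariant and is a union of unstable leaves.
A point near $Z$ is joined to $Z$, within its fiber of $H$, by a short center
arc and a short stable arc. So its forward orbit tends to $Z$, and $Z=M$ by
Lemma \ref{repeller}. Two dense open sets meet in a set of positive measure, so
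there is only one component.
\end{proof}

\section{Calibrated systems}

It remains to prove Theorems \ref{criteria} and \ref{structure}.

\begin{lemma}\label{folner}
If a complete immersed $(s+1)$-manifold tangent to $E^{cs}$ has subexponential
growth, then $f$ is calibrated. This holds, in particular, if some foliation
tangent to $E^{cs}$ has global product structure with $W^u$.
\end{lemma}

\begin{proof}
There are concentric balls in the submanifold with
$\vol B(r_k+1)/\vol B(r_k)\to1$. Take 1-Lipschitz cutoff functions between
$B(r_k)$ and $B(r_k+1)$, and divide the corresponding currents of integration
by their masses. The boundaries tend to zero in mass. With the appropriate
orientation, any limit point is a cycle, and Corollary \ref{smooth} applies.

Under global product structure, a lifted center-stable leaf meets each unstable
plaque at most once. It therefore has bounded volume in each unit cube, and so
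has polynomial growth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
If $f$ is calibrated, apply Propositions \ref{rightclass}, \ref{homeo}, and
\ref{product}. The converse follows from Proposition \ref{product} and Lemma
\ref{folner}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{criteria}]
Item 1 is due to Rold\'an \cite{Ro}, and we recall the argument. A linear map
is calibrated by a constant form. Having a closed form non-degenerate on $E^u$
is clearly an open condition. Suppose $g$ is close to $f$ and has such a form
$\omega$. Then $E^u_f$ is transverse to $E^{cs}_g$, and \eqref{align} for $g$
shows that $g^{n*}\omega$ is non-degenerate on $E^u_f$ for large $n$. This form
can be smoothed by convolution. So the condition is also closed, and it holds
along the whole path.

For item 2, two points on an unstable leaf with the same image under $H$ have
the same image under $h$. Their forward orbits stay a bounded distance apart in
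$\R^d$, and so also along leaves. Hence the points are equal. Quasi-isometry
also makes $H$ proper on each leaf. Thus $u\le\dim E^u_A$, and likewise
$s\le\dim E^s_A$. As $s+u=d-1$, one of these is an equality, say the first. By
invariance of domain, $H$ maps each unstable leaf homeomorphically onto
$E^u_A$, and Theorem \ref{structure} applies.

Items 3 and 4 follow from Lemmas \ref{folner} and \ref{growth}, applied to $f$
or $f^{-1}$. For item 5, Potrie \cite{Po} proved that on $\T^3$ either $f$ or
$f^{-1}$ has a center-stable foliation with global product structure with its
unstable foliation. Apply Lemma \ref{folner}.
\end{proof}

\end{document}
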